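\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}{Algorithm}

\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Inference from Typical Evidence and a Bayesian Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local lemma for Bayesian inference. Hidden variables are drawn independently, possibly subject to local constraints, and are observed through arbitrary local channels. Suppose that each constraint is violated with probability at most $p$, that each channel is at average total variation distance at most $p$ from one that ignores its input, and that each of these shares variables with at most $D$ others. When $pD^3$ is below an absolute constant, we sample from the posterior and approximate the probability of the evidence, for all but an inverse polynomial fraction of the evidence that the model generates. The running time is polynomial for fixed local parameters. When $pD^4$ is small, a linear program computes posterior marginals deterministically.

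The known counting versions of the local lemma condition on no rare event occurring. In typical evidence a linear number of them occur, and noise can hide which ones. Our results remove the regularity assumption from Moitra's inference algorithm for cause networks, and give the extension to noisy gates and biased priors that he proposed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Consider constraints on independent variables, each violated with probability at most $p$ and each sharing variables with at most $D$ others. By the Lov\'asz Local Lemma \cite{EL} they can all be satisfied if $4pD\le 1$. Moitra \cite{M} showed that for CNF formulas a stronger polynomial condition of this kind allows one to approximately count and sample solutions. After many improvements, including \cite{HWY,WY}, Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ} obtained counting and sampling algorithms for general constraints when $4ep(D+1)^2\le1$. Achlioptas \cite{Ach} and Jain, Mizgerd and Pham \cite{JMP} gave samplers that also cover asymmetric conditions. The exponent two is optimal unless $NP=RP$ \cite{BGGGS,GGW}.

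The application in \cite{M} was to inference. In a {\em cause network}, uniformly random hidden bits feed AND and OR gates of width between $k$ and $2k$, and each bit feeds at most $d$ gates. We see the outputs and want to sample the bits from the posterior. Moitra gave an algorithm for $k\gtrsim70\log d$, provided that the outputs are {\em regular}, meaning that no gate is adjacent to too many gates that took their rare value. He suggested noisy gates and non-uniform priors as directions for further work.

Regularity has to hold everywhere in the network. For fixed $k$ and $d$ its probability can therefore be exponentially small, as one sees by taking many disjoint copies of a small network. We would prefer an assumption that concerns only the model.

\begin{question}
Is there a local lemma condition on a network under which inference is tractable for the evidence that the network actually generates?
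\end{question}

The counting theorems above do not answer this. A gate that takes its rare value imposes a constraint whose violation probability is close to one. Substituting the revealed values leaves very short clauses behind. With noise there is nothing to substitute, and a report that a gate fired {\em rewards} a rare event instead of forbidding it. In all these cases the posterior is far from locally uniform, and deleting one observation can change the partition function by a large factor.

Some evidence has to be excluded, however small $p$ is. Take a $3$-CNF formula of bounded degree. For each clause, report $1$ with probability $p$ if it is satisfied, and report $0$ in all other cases. The all-ones evidence has positive probability exactly when the formula is satisfiable. This is a form of the hardness of approximate inference \cite{DL}. Work on two-layer networks has accordingly produced algorithms that are exponential in the number of positive findings \cite{H}, and variational bounds \cite{JJ}. Typical evidence has been studied in depth on random factor graphs \cite{ZK,CKPZ}. Here the network is arbitrary and only the evidence is random.

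\subsection{Our Results}

\begin{definition}\label{def:network}
A {\em network} consists of a product distribution $\pi$ on finite-valued variables $x_1,\dots,x_n$ and of $m$ {\em factors}. Each factor $a$ depends on a nonempty set $\vbl(a)$ of variables, and is of one of two kinds.
\begin{enumerate}
\item[(1)] A {\em constraint}, which $x\sim\pi$ violates with probability at most $p$.
\item[(2)] An {\em observation}, which is a channel $Q_a(\cdot\mid x)$ with at most $r$ outputs. We require that for some fixed distribution $Q_a^0$,
$$\E_{x\sim\pi}\big\|Q_a(\cdot\mid x)-Q^0_a\big\|_{TV}\le p.$$
\end{enumerate}
Each factor shares variables with at most $D$ others. The hidden assignment $x$ is drawn from $\pi$ conditioned on all the constraints. The {\em evidence} $y$ consists of independent draws $y_a\sim Q_a(\cdot\mid x)$.
\end{definition}

The channels may be deterministic or noisy, and their likelihood ratios may be unbounded.

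\begin{theorem}[informal]
If $1000\,pD^3\le1$ then for all but a $1/n^c$ fraction of the evidence we can sample from a distribution that is $1/n^c$-close to the posterior, and estimate the probability of the evidence within a factor of $1\pm1/n^c$. The algorithms are randomized and run in polynomial time for fixed $c$, $D$ and $r$. If $1000\,pD^4\le 1$, and the arities and domain sizes are also fixed, then the posterior marginals and the probability of the evidence can be approximated in deterministic polynomial time.
\end{theorem}

The formal statements are Theorems~\ref{thm:sample}, \ref{thm:lp} and \ref{thm:count}. A network with no observations is an instance of the counting local lemma, so the exponent cannot be brought below two unless $NP=RP$. We do not close the gap between two and three, and in that special case \cite{LWYZZ} is stronger. To our knowledge no result for general observations was known with any exponent.

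Our starting point is the $2$-tree expansion of \cite{LWYZZ}, which expresses the effect of deleting one factor in terms of the effects of deleting others. Its coefficients contain ratios of partition functions. The local lemma no longer bounds these ratios, but there is a substitute. The partition function in the denominator is proportional to the probability of the evidence, so it cancels when we take an expectation. This is the mechanism behind the Nishimori identities \cite{ZK}, and it shows that any {\em one} coefficient has the same mean that it would have in the counting problem.

The difficulty is that the recursion multiplies many coefficients. They are heavy tailed and depend on the same evidence, and the cancellation is available only once. We deal with this in two steps. First we reorganize the expansion so that each recursive call discards the evidence around all but the last vertex of the tree that caused it. The cancellation can then be repeated, and the only remaining dependence is between consecutive coefficients. Second, we bound a fractional moment, as Aizenman and Molchanov \cite{AM} did for resolvents of random operators. H\"older's inequality, applied to the product of all coefficients, of the odd ones and of the even ones, controls the moment of order $2/3$. Each unit of distance travelled in the dependency graph then earns a factor of $p^{1/3}$ and costs a factor of $D$.

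To turn this into a sampler we add factors one at a time, following Wang and Yin \cite{WY}, and use the mixture Markov chain from the bounded degree algorithm of \cite{JMP}. Our deterministic algorithm follows Moitra's idea of certifying a marginal by a linear program. In place of his coupling it uses a cancellation between two copies of the system, a device familiar from correlation inequalities \cite{L}.

\subsection{Further Applications}

Logarithms are to base two. The first application is to cause networks.

\begin{corollary}\label{cor:cause}
Suppose the hidden bits are independent and each takes either value with probability at most $\beta$. Each gate is an AND or an OR of between $k$ and $2k$ literals on distinct bits, and each bit feeds at most $d$ gates. The output of each gate passes through its own arbitrary noise channel with at most $r$ outputs. If
$$k\log(1/\beta)\ge 3\log(kd)+13$$
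then for fixed $c,k,d,r$ there is a polynomial time algorithm that, for all but a $1/n^c$ fraction of the evidence, samples from a distribution that is $1/n^c$-close to the posterior.
\end{corollary}

For uniform bits the condition is $k\gtrsim3\log d$, in place of $k\gtrsim 70\log d$ together with regularity. The second application makes no reference to rare events.

\begin{corollary}\label{cor:info}
Suppose the hidden variables are independent, each observation shares variables with at most $D$ others, and each observation has mutual information at most $10^{-6}D^{-6}$ nats with the hidden variables. Then the same conclusion holds for fixed $c,D,r$.
\end{corollary}

\section{Preliminaries}

We assume throughout that $D,r\ge2$, that $p>0$ and that $1000\,pD^3\le1$. We number the factors $1,\dots,m$ with the constraints first, and write $[a]=\{1,\dots,a\}$. Two factors are {\em adjacent} if they share a variable.

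We will treat the two kinds of factors in the same way. For an observation, let $\ell_a(x)=Q_a(y_a\mid x)$ and $\ell_a^0=Q^0_a(y_a)$. For a constraint, let $y_a$ take a single dummy value, let $\ell_a(x)$ be the indicator that $a$ is satisfied, and let $\ell^0_a=1$. In both cases set
$$\delta_a(x)=\ell_a(x)-\ell^0_a\qquad\mbox{and}\qquad t_a(x)=\frac12\sum_{y_a}|\delta_a(x)|.$$
Then $\ell_a$, $\ell^0_a$, $|\delta_a|$ and $t_a$ all lie in $[0,1]$, and
\begin{equation}\label{eq:basic}
\sum_{y_a}\ell_a(x)\le1,\qquad\sum_{y_a}\ell^0_a=1,\qquad\E_\pi[t_a]\le p.
\end{equation}

A {\em system} is a set $S$ of factors. We define
$$w_S(x)=\pi(x)\prod_{a\in S}\ell_a(x),\qquad Z_S=\sum_xw_S(x),\qquad\mu_S=w_S/Z_S.$$
These depend on the evidence only through $y_S=(y_a)_{a\in S}$. The posterior is $\mu_{[m]}$. Deleting factors can only increase $Z_S$, so all of these distributions are defined whenever $y$ has positive probability. We write $\mu_S(f)$ for the expectation of $f$.

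A variable is {\em free in $S$} if no factor of $S$ depends on it. Under $\mu_S$ the free variables are distributed according to $\pi$ and are independent of the rest. Let $P_S$ be the Markov operator that redraws all of them from $\pi$. It is an orthogonal projection in $L^2(\mu_S)$.

We need two standard facts. The first is the statement that is proved by induction in the usual proof of the local lemma.

\begin{theorem}[\cite{EL}]\label{thm:lll}
Suppose $4pD\le1$. Then the constraints are satisfied with positive probability under $\pi$. Conditioned on any set of them being satisfied, any other is violated with probability at most $2p$.
\end{theorem}

\begin{lemma}[\cite{BCKL}]\label{lem:connected}
In a graph of maximum degree at most $D$, a given vertex lies in at most $(eD)^{s-1}$ connected sets of size $s$.
\end{lemma}

We will average over the evidence in many different systems. For a nonnegative function $F$ of $y_S$, let
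$$\br{F}_S=\sum_{y_S:\,Z_S>0}Z_S\,F(y_S).$$
In particular $\br1_S$ is the probability under $\pi$ that the constraints in $S$ are satisfied.

\begin{lemma}\label{lem:bracket}
The following hold.
\begin{enumerate}
\item[(1)] If $F$ is a function of $y_{[a]}$ and $y$ is generated by the network, then $\E[F]=\br F_{[a]}/\br1_{[a]}$.
\item[(2)] If $S'\subseteq S$ and $F\ge0$ is a function of $y_{S'}$, then $\br F_S\le\br F_{S'}$.
\item[(3)] If $W\subseteq S$ then $\br1_{S\setminus W}\le1.002^{|W|/D^2}\br1_S$.
\item[(4)] If $W\subseteq[a]$ then $\E[Z_{[a]\setminus W}/Z_{[a]}]\le(2r)^{|W|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[a]$ contains no observation then (1) is trivial. Otherwise it contains every constraint, and $Z_{[a]}/\br1_{[a]}$ is the probability of $y_{[a]}$. For (2), sum out $y_{S\setminus S'}$ using \eqref{eq:basic}. By Theorem~\ref{thm:lll}, deleting one factor multiplies $\br 1_S$ by at most $(1-2p)^{-1}$. Since $pD^2\le1/2000$ we have $(1-2p)^{-D^2}\le1.002$, which gives (3). Finally $\br{Z_{[a]\setminus W}/Z_{[a]}}_{[a]}\le r^{|W|}\br1_{[a]\setminus W}$, so (4) follows from (1) and (3).
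\end{proof}

\section{An Exploration Procedure}\label{sec:explore}

\subsection{Marked and Skipped Factors}

A {\em deletion problem} is a pair $(S,R)$ with $R\subseteq S$ and $|R|\le D^2$. We think of it as the task of comparing $\mu_S$ with $\mu_{S\setminus R}$. To do so we expand factors as $\ell_b=\ell_b^0+\delta_b$. The first term is a constant, and when we choose it we say that $b$ is {\em skipped}. The second term is small on average, and when we choose it we say that $b$ is {\em marked}. A factor adjacent to an existing mark is never expanded, which keeps the marks independent. This is the selection rule of \cite{LWYZZ}, which is built on Alon's $2$-trees \cite{A}, except that we start from a set of roots.

For $T\subseteq S$ let $N[T]$ and $N^2[T]$ be the factors of $S$ within distance one and two of $T$, where distance is measured in the graph induced on $S$. Let
$$R(T)=R\cup N^2[T].$$

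\begin{definition}
The {\em exploration tree} of $(S,R)$ has nodes $(T,B)$, where $T$ is the set of marked factors and $B$ is the set of skipped factors. The root is $(\emptyset,\emptyset)$. If $R(T)\subseteq N[T]\cup B$ then $(T,B)$ is a leaf, and we call it {\em sealed}. Otherwise let $b$ be the first factor in $R(T)\setminus(N[T]\cup B)$. The two children are $(T,B+b)$ and $(T+b,B)$. We call the second child $u$ a {\em marking node}, call $b$ its {\em last mark}, and write $j(u)=|T|+1$.
\end{definition}

The tree does not depend on the evidence. At every node the marks are pairwise non-adjacent and $T\cup B\subseteq R(T)$. Each new mark already lies in $R(T)$, and so adds at most $D+D(D-1)=D^2$ factors to it.

\begin{claim}\label{claim:count}
At most $|R|(2eD^2)^{j-1}$ marking nodes have $j(u)=j$.
\end{claim}

\begin{proof}
Such a node is determined by which steps on the path from the root were marks. Each step uses a new factor, so the first mark occurs within $|R|$ steps and the last within $|R|+(j-1)D^2\le jD^2$ steps. This leaves at most $|R|\binom{jD^2}{j-1}\le|R|(2eD^2)^{j-1}$ possibilities.
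\end{proof}

\subsection{Weights}

We attach to each node the signed weight
$$w_{T,B}(x)=\pi(x)\prod_{b\in T}\delta_b(x)\prod_{b\in B}\ell^0_b\prod_{b\in S\setminus(T\cup B)}\ell_b(x).$$
The root has weight $w_S$, and the weight of an internal node is the sum of the weights of its children.

\begin{claim}\label{claim:sealed}
If $(T,B)$ is sealed then $w_{T,B}=H\cdot w_{S\setminus R(T)}$, where $|H|\le1$ and $H$ depends only on variables that are free in $S\setminus R(T)$.
\end{claim}

\begin{proof}
Let $H$ be the product of the terms that come from $R(T)$. The skipped factors contribute constants, and the others lie in $N[T]$. Any factor of $S$ that shares a variable with a member of $N[T]$ belongs to $R(T)$.
\end{proof}

A marking node $u=(T+b,B)$ with last mark $b$ determines three nested systems
$$S_u^1=S\setminus R(T),\qquad S_u^2=S_u^1\setminus N[b],\qquad S_u^3=S\setminus R(T+b).$$
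Its {\em near problem} is $(S^1_u,S^1_u\setminus S^2_u)$, which deletes at most $D$ factors. Its {\em far problem} is $(S^2_u,S^2_u\setminus S^3_u)$, which deletes at most $D^2$. Its {\em coefficient} is
$$\kappa_u=\frac1{Z_S}\sum_x|w_u(x)|.$$
All the marked and skipped factors of $u$ lie in $R(T)$, so $|w_u|\le w_{S^1_u}$ and
\begin{equation}\label{eq:crude}
Z_S\,\kappa_u\le Z_{S^1_u}\le Z_{S^2_u}.
\end{equation}

The coefficient can be very large for particular evidence. The next lemma shows that on average each mark contributes a factor of $2p$, even when we also weight by a function of the more distant evidence. Only the last mark can be lost, and only to the near problem.

\begin{lemma}\label{lem:mean}
Let $S'\subseteq S_u^1$ and let $F\ge0$ be a function of $y_{S'}$. Then
$$\br{\kappa_uF}_S\le p^{-1}(2p)^{j(u)}\br F_{S'}.$$
If $S'\subseteq S^2_u$ then the same bound holds without the factor $p^{-1}$.
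\end{lemma}

\begin{proof}
The weight $Z_S$ in the bracket cancels the denominator of $\kappa_u$. No marked or skipped factor lies in $S'$. Summing out $y_{S\setminus S'}$ using \eqref{eq:basic} gives
$$\br{\kappa_uF}_S\le\sum_{y_{S'}:\,Z_{S'}>0}F(y_{S'})\sum_xw_{S'}(x)\prod_{c\in T+b}2t_c(x).$$
The marks depend on disjoint sets of variables. For $c\in T$ these variables are free in $S'$, so summing over them replaces $2t_c$ by a number that is at most $2p$. If $S'\subseteq S_u^2$ the same is true for $b$. Otherwise we use $2t_b\le2$.
\end{proof}

\section{Implications of the Exploration Procedure}\label{sec:implications}

In this section we fix a factor $a$ and an integer $L\ge1$, and compare $\mu_{[a]}$ with $\mu_{[a-1]}$. We will show that for typical evidence, a bounded function can distinguish them only if it is sensitive to some small resampling move.

\subsection{A Recursion for Deleting Factors}

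Set $\Lambda=1+LD^2$. Let $\mathcal W$ be the family of connected sets $W\subseteq[a]$ that contain $a$ and have at most $\Lambda$ elements. For a function $\phi$ on assignments, define
$$\Xi(\phi)=\max_{W\in\mathcal W}\;Z_{[a]\setminus W}\,\big\|\phi-P_{[a]\setminus W}\,\phi\big\|_{L^2(\mu_{[a]\setminus W})}.$$
Our recursion is allowed a total of $L$ marks along any branch. The error from stopping is measured by the following quantity, which depends on the evidence but not on $\phi$.

\begin{definition}
Let $G_0(S,R)=1$, and for $s\ge1$ let
$$G_s(S,R)=\sum_{u:\,j(u)\le s}\kappa_u\Big(G_{s-j(u)}(S^1_u,S^1_u\setminus S^2_u)+G_{s-j(u)}(S^2_u,S^2_u\setminus S^3_u)\Big),$$
where the sum is over marking nodes in the exploration tree of $(S,R)$.
\end{definition}

\begin{lemma}\label{lem:recursion}
Suppose $Z_{[a]}>0$ and $|\phi|\le1$. Then
$$\big|\mu_{[a]}(\phi)-\mu_{[a-1]}(\phi)\big|\le G_L([a],\{a\})+(20D^2)^L\,\frac{\Xi(\phi)}{Z_{[a]}}.$$
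\end{lemma}

\begin{proof}
Write $v(S)=\mu_S(\phi)$ and $\Xi=\Xi(\phi)$. Say that a problem $(S,R)$ with $S\subseteq[a]$ has {\em budget $s$} if $([a]\setminus S)\cup R$ is connected, contains $a$ and has at most $1+(L-s)D^2$ elements. The problem $([a],\{a\})$ has budget $L$. Suppose $(S,R)$ has budget $s$. Each mark adds to $R(T)$ a ball around a factor that is already there. Hence $([a]\setminus S)\cup R(T)\in\mathcal W$ whenever $|T|\le s$. For the same reason, the near and far problems of a marking node with $j(u)\le s$ have budget $s-j(u)$. We prove by induction on $s\ge1$ that every problem with budget $s$ satisfies
\begin{equation}\label{eq:induct}
|v(S)-v(S\setminus R)|\le G_s(S,R)+(20D^2)^s\,\Xi/Z_S.
\end{equation}

At each node, center $\phi$ by its mean in the system from which the explored region has been removed:
$$\Delta(T,B)=\sum_xw_{T,B}(x)\Big(\phi(x)-v\big(S\setminus R(T)\big)\Big).$$
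At the root this is $Z_S(v(S)-v(S\setminus R))$. At an internal node with marking child $u$ we have
\begin{align}
\Delta(T,B)&=\Delta(T,B+b)+\sum_xw_u(x)\big(\phi(x)-v(S_u^1)\big)\label{eq:stop}\\
&=\Delta(T,B+b)+\Delta(u)+\Big(\sum_xw_u(x)\Big)\big(v(S^3_u)-v(S^1_u)\big).\label{eq:go}
\end{align}
Starting from the root, we apply \eqref{eq:go} when $j(u)<s$ and \eqref{eq:stop} when $j(u)=s$. This leaves three kinds of terms.

{\em Sealed leaves.} Let $S'=S\setminus R(T)$, and take $H$ from Claim~\ref{claim:sealed}. The function $P_{S'}\phi$ does not depend on the free variables, so under $\mu_{S'}$ it is independent of $H$. Its mean is $v(S')$. Thus
$$|\Delta(T,B)|=Z_{S'}\big|\mu_{S'}\big(H\cdot(\phi-P_{S'}\phi)\big)\big|\le\Xi.$$
We meet one such leaf for the root and one for each marking node with $j(u)<s$, namely the leaf reached by skipping from then on.

{\em Marking nodes with $j(u)=s$.} The last term of \eqref{eq:stop} is at most $2Z_S\kappa_u$ in absolute value. This is $Z_S$ times the contribution of $u$ to $G_s(S,R)$.

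{\em Marking nodes with $j(u)<s$.} The last term of \eqref{eq:go} is at most
$$Z_S\,\kappa_u\Big(|v(S^1_u)-v(S^2_u)|+|v(S^2_u)-v(S^3_u)|\Big)$$
in absolute value. By induction and \eqref{eq:crude}, this is at most $Z_S$ times the contribution of $u$ to $G_s(S,R)$, plus $2(20D^2)^{s-j(u)}\Xi$.

By Claim~\ref{claim:count} the total coefficient of $\Xi$ is at most
$$1+\sum_{j=1}^{s-1}D^2(2eD^2)^{j-1}\cdot3(20D^2)^{s-j}\le1+\frac14(20D^2)^s\le(20D^2)^s.$$
Dividing by $Z_S$ gives \eqref{eq:induct}.
\end{proof}

\subsection{How Large Is the Remainder?}

The following is our main estimate.

\begin{theorem}\label{thm:moment}
If $1000\,pD^3\le1$ and the evidence is generated by the network, then
$$\E\Big[G_L([a],\{a\})^{2/3}\Big]\le\Big(\frac23\Big)^L.$$
\end{theorem}

\begin{proof}
Unrolling the definition writes $G_L([a],\{a\})$ as a sum over {\em chains}. A chain starts from $(S_1,R_1)=([a],\{a\})$. At step $i$ it chooses a marking node $u_i$ in the exploration tree of $(S_i,R_i)$ and a type, near or far. The next problem $(S_{i+1},R_{i+1})$ is the problem of that type at $u_i$. Writing $j_i=j(u_i)$, the chain ends at the step $h$ where $j_1+\dots+j_h=L$. It contributes $\kappa_1\kappa_2\cdots\kappa_h$, where $\kappa_i=\kappa_{u_i}$ is a function of $y_{S_i}$. Since $z\mapsto z^{2/3}$ is subadditive, we can treat the chains separately.

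Fix a chain and let $S_*=S^2_{u_h}$. The systems decrease along the chain. We always have $S_{i+1}\subseteq S^1_{u_i}$, and if step $i$ is far then $S_{i+1}=S^2_{u_i}$. If step $i$ is near then $S_{i+1}\setminus R_{i+1}=S^2_{u_i}$, and every later system is contained in this one. Hence
\begin{equation}\label{eq:nested}
S_*\subseteq S^2_{u_i}\quad\mbox{for all $i$},\qquad S_{i'}\subseteq S^2_{u_i}\quad\mbox{for all $i'\ge i+2$.}
\end{equation}

For $I\subseteq\{1,\dots,h\}$, let $b(I)$ be the number of near steps $i$ for which both $i$ and $i+1$ lie in $I$. We claim that
\begin{equation}\label{eq:subset}
\Big\langle\prod_{i\in I}\kappa_i\Big\rangle_{[a]}\le\br1_{S_*}\;p^{-b(I)}\prod_{i\in I}(2p)^{j_i}.
\end{equation}
Indeed, by Lemma~\ref{lem:bracket}(2) we can replace $[a]$ with the system of the first index in $I$, or with $S_*$ if $I$ is empty. Then we remove the coefficients in increasing order of $i$ using Lemma~\ref{lem:mean}. Each time $F$ is the product of the later coefficients, and $S'$ is the system of the next index in $I$, or $S_*$ if there is none. By \eqref{eq:nested}, the factor $p^{-1}$ is needed only if step $i$ is near and the next index is $i+1$. This proves \eqref{eq:subset}.

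Now let $I_0$, $I_1$ and $I_2$ be the sets of all indices, of odd indices and of even indices. Every index lies in exactly two of them, so by H\"older's inequality
$$\Big\langle\prod_{i=1}^h\kappa_i^{2/3}\Big\rangle_{[a]}\le\prod_{I\in(I_0,I_1,I_2)}\Big\langle\prod_{i\in I}\kappa_i\Big\rangle_{[a]}^{1/3}.$$
We have $b(I_1)=b(I_2)=0$, and $b(I_0)$ is at most the number of near steps. At most $1+LD^2$ factors were deleted to reach $S_*$. Combining \eqref{eq:subset} with parts (1) and (3) of Lemma~\ref{lem:bracket}, we get
$$\E\Big[\prod_{i=1}^h\kappa_i^{2/3}\Big]\le1.002^{L+1}\prod_{i=1}^h(2p)^{2j_i/3}\prod_{i\text{ near}}p^{-1/3}.$$

It remains to sum over chains. By Claim~\ref{claim:count} there are at most $|R_i|(2eD^2)^{j_i-1}$ choices of $u_i$ for a given $j_i$. Here $|R_1|=1$, and $|R_{i+1}|$ is at most $D$ after a near step and at most $D^2$ after a far step. We charge this factor to step $i$. Let $\theta=p^{1/3}D\le1/10$. A step with $j$ marks, summed over its two types, then costs at most
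$$(2eD^2)^{j-1}(2p)^{2j/3}\big(Dp^{-1/3}+D^2\big)=(2e)^{j-1}\,2^{2j/3}\big(\theta^{2j-1}+\theta^{2j}\big)\le4^{-j}.$$
There are $2^{L-1}$ sequences $(j_1,\dots,j_h)$ that sum to $L$. So the total is at most $1.002^{L+1}\,2^{-L}\le(2/3)^L$.
\end{proof}

\section{Sampling from the Posterior}\label{sec:sample}

We now build a Markov chain whose Dirichlet form controls $\Xi$. It repeatedly chooses a small connected set of factors to ignore, and redraws the variables that become free. The construction, and the way we deduce convergence from the Dirichlet form, are taken from \cite{JMP}.

Given $\eps,\eta\in(0,1/2)$, let $\gamma=\eps/(3m)$ and let $L$ be the least integer with $(2/3)^L\le\eta\gamma^{2/3}/(2m)$. With $\Lambda=1+LD^2$ as before, set
$$M=\frac{2m(2erD)^\Lambda}{\eta},\qquad\lambda=\Big\lceil\frac M\gamma\Big\rceil,\qquad\tau=\Big\lceil\frac{(20D^2)^{2L}M\lambda}{\gamma^2}\Big\rceil.$$

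\begin{procedure}[{\sc Posterior Sampling}]\label{alg:sample}
Draw $x\sim\pi$. For $a=1,\dots,m$, form the family $\mathcal W$ for $a$ and do the following.
\begin{enumerate}
\item Repeat $\tau$ times: choose either to stay put, with weight $\lambda w_{[a]}(x)$, or a set $W\in\mathcal W$, with weight $w_{[a]\setminus W}(x)$. If $W$ is chosen, redraw from $\pi$ the variables that are free in $[a]\setminus W$.
\item If $w_{[a]}(x)=0$, stop and report failure.
\end{enumerate}
Output $x$.
\end{procedure}

The factor $\pi(x)$ is common to all the weights. So the algorithm only needs to evaluate likelihoods and to draw individual variables from $\pi$. It does not need to know the distributions $Q^0_a$.

\begin{theorem}\label{thm:sample}
Suppose $1000\,pD^3\le1$. With probability at least $1-\eta$ over the evidence, the output of Algorithm~\ref{alg:sample} is within total variation distance $\eps$ of the posterior. The algorithm uses
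$$n\cdot\Big(\frac m{\eps\eta}\Big)^{O(D^2\log(rD))}$$
arithmetic operations, likelihood evaluations and random draws.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:connected} gives $|\mathcal W|\le(eD)^\Lambda$, and $L=O(\log(m/\eps\eta))$. The bound on the running time follows.

Let $\Gamma_a=\sum_{W\in\mathcal W}Z_{[a]\setminus W}/Z_{[a]}$. By Lemma~\ref{lem:bracket}(4) its mean is at most $(2erD)^\Lambda$. Using this, Theorem~\ref{thm:moment}, Markov's inequality and a union bound, with probability at least $1-\eta$ we have
$$\Gamma_a\le M\quad\mbox{and}\quad G_L([a],\{a\})\le\gamma\qquad\mbox{for every $a$.}$$
Fix such evidence and fix $a$. Let $K$ be the transition operator in step 1, on the support of the mixture
$$\Pi=\frac{\lambda w_{[a]}+\sum_{W\in\mathcal W}w_{[a]\setminus W}}{(\lambda+\Gamma_a)Z_{[a]}}.$$
This contains the support of $\mu_{[a-1]}$ because $\{a\}\in\mathcal W$. Also $\|\Pi-\mu_{[a]}\|_{TV}\le\Gamma_a/\lambda\le\gamma$.

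A step of $K$ samples a component of the mixture given $x$, and then applies an orthogonal projection in the $L^2$ space of that component. Hence $K$ is self-adjoint on $L^2(\Pi)$, its spectrum lies in $[0,1]$, and its Dirichlet form is
$$\mathcal E(\phi)=\Pi\big(\phi\cdot(\phi-K\phi)\big)=\sum_{W\in\mathcal W}\frac{Z_{[a]\setminus W}}{(\lambda+\Gamma_a)Z_{[a]}}\,\big\|\phi-P_{[a]\setminus W}\,\phi\big\|^2_{L^2(\mu_{[a]\setminus W})}.$$
Since $Z_{[a]\setminus W}/Z_{[a]}\le M$ and $\lambda+\Gamma_a\le2\lambda$, this gives $(\Xi(\phi)/Z_{[a]})^2\le2M\lambda\,\mathcal E(\phi)$.

Take any $f$ with $|f|\le1$, and let $\phi=K^\tau f$, extended by zero outside the support of $\Pi$. By the spectral theorem $\mathcal E(\phi)\le\max_{z\in[0,1]}z^{2\tau}(1-z)\le1/(2\tau)$. Lemma~\ref{lem:recursion} now gives
$$\big|\mu_{[a]}(K^\tau f)-\mu_{[a-1]}(K^\tau f)\big|\le\gamma+(20D^2)^L\sqrt{M\lambda/\tau}\le2\gamma.$$
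Thus $\|\mu_{[a-1]}K^\tau-\mu_{[a]}K^\tau\|_{TV}\le\gamma$. As $\Pi$ is stationary, we also have $\|\mu_{[a]}K^\tau-\mu_{[a]}\|_{TV}\le2\gamma$. So stage $a$ maps $\mu_{[a-1]}$ to within $3\gamma$ of $\mu_{[a]}$, where we regard failure as an extra absorbing state. No stage increases total variation distance, and so the final error is at most $3m\gamma=\eps$.
\end{proof}

\section{Certifying Posterior Marginals}\label{sec:lp}

The recursion of Section~\ref{sec:implications} uses coefficients that an algorithm does not know. This does not matter to a Markov chain, but it prevents us from writing down a certificate. Here we use the same exploration tree to build a linear program, at the price of one more power of $D$.

In this section each factor depends on at most $k$ variables, each variable takes at most $q$ values, and $\pi$, $Q_a$, $Q^0_a$ and $p$ are given explicitly by rational numbers. Let $S=[a]$ with $0\le a\le m$. Fix a set $V_0$ of at most $k$ variables, let $R$ be the set of factors in $S$ that depend on any of them, and assume that $|R|\le D+1$. For example, $V_0$ could be one variable, or the variables of one factor.

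\subsection{The Linear Program}

Take the exploration tree of $(S,R)$ and cut it off at the marking nodes with $j(u)=L$, which we call the {\em frontier}. For each set $T$ of marks that occurs, let $V_T$ consist of $V_0$ and the variables of the factors in $R(T)$. There is an unknown $\nu_T(\sigma)\ge0$ for each assignment $\sigma$ to $V_T$. The intended solution $\nu^*_T$ is the marginal of $w_{S\setminus R(T)}/Z_S$ on $V_T$.

Let $g_b=|\delta_b|/p+\ell_b+\ell^0_b$. For a frontier node $u=(T,B)$ define
$$A_u(\nu)=\sum_\sigma\nu_T(\sigma)\prod_{b\in T}g_b(\sigma)\prod_{b\in B}\ell^0_b\prod_{b\in R(T)\setminus(T\cup B)}\ell_b(\sigma).$$
For a function $f$ of the variables in $V_0$, let $\nu[f]=\sum_\sigma\nu_\emptyset(\sigma)f(\sigma)\prod_{b\in R}\ell_b(\sigma)$. Note that $\nu^*[f]=\mu_S(f)$. We impose the following linear conditions.
\begin{enumerate}
\item[(1)] $\nu[1]=1$.
\item[(2)] For each edge from $(T,B)$ to $(T+b,B)$, the function $\nu_T$ is the marginal on $V_T$ of $\nu_{T+b}\prod_{c\in R(T+b)\setminus R(T)}\ell_c$.
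\item[(3)] Each $\nu_T$ is the product of $\pi$ on the variables of $V_T$ that are free in $S\setminus R(T)$, and its own marginal on the remaining variables.
\item[(4)] $\sum_uA_u(\nu)\le(22D^2)^L/\eta$, where the sum is over the frontier.
\end{enumerate}

\begin{lemma}\label{lem:feasible}
With probability at least $1-\eta$ over the evidence, $\nu^*$ is feasible.
\end{lemma}

\begin{proof}
Conditions (1), (2) and (3) always hold. By \eqref{eq:basic} we have $\sum_{y_b}g_b\le2t_b/p+2$, whose mean under $\pi$ is at most $4$. Summing out $y_{R(T)}$ as in Lemma~\ref{lem:mean} gives $\br{A_u(\nu^*)}_S\le4^L\br1_{S\setminus R(T)}$. Since $|R(T)|\le(L+1)D^2$, Lemma~\ref{lem:bracket} yields $\E[A_u(\nu^*)]\le1.002^{L+1}4^L$. By Claim~\ref{claim:count} the frontier has at most $(2eD^2)^L$ nodes. So the left side of (4) has mean at most $(22D^2)^L$, and we can apply Markov's inequality.
\end{proof}

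\subsection{Any Two Solutions Agree}

\begin{lemma}\label{lem:agree}
If $\nu$ and $\nu'$ are feasible and $f$ takes values in $[0,1]$, then
$$|\nu[f]-\nu'[f]|\le(484\,pD^4)^L/\eta^2.$$
\end{lemma}

\begin{proof}
We run the exploration on the two solutions together. Let $\psi_b(\sigma,\sigma')=\ell_b(\sigma)\ell_b(\sigma')$ and $\psi^0_b=(\ell^0_b)^2$, and define
$$J(T,B)=\sum_{\sigma,\sigma'}\nu_T(\sigma)\nu'_T(\sigma')\big(f(\sigma)-f(\sigma')\big)\prod_{b\in T}(\psi_b-\psi^0_b)\prod_{b\in B}\psi^0_b\prod_{b\in R(T)\setminus(T\cup B)}\psi_b.$$
By (1) its value at the root is $\nu[f]-\nu'[f]$. Writing $\psi_b=\psi^0_b+(\psi_b-\psi^0_b)$ and applying (2) to the second term shows that $J(T,B)=J(T,B+b)+J(T+b,B)$.

At a sealed leaf, the function that multiplies $\nu_T(\sigma)\nu'_T(\sigma')$ depends only on $V_0$ and on the variables of $N[T]$. These are all free in $S\setminus R(T)$. By (3), the marginals of $\nu_T$ and $\nu'_T$ on them are both multiples of $\pi$. The function changes sign when $\sigma$ and $\sigma'$ are exchanged, so $J(T,B)=0$.

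At a frontier node $u$ we use
$$|\psi_b-\psi^0_b|\le|\delta_b(\sigma)|\,\ell_b(\sigma')+\ell^0_b\,|\delta_b(\sigma')|\le p\,g_b(\sigma)g_b(\sigma'),$$
which gives $|J(u)|\le p^LA_u(\nu)A_u(\nu')$. Summing over the frontier and applying (4) to both solutions proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lp}
Suppose $1000\,pD^4\le1$ and $\eps,\eta\in(0,1/2)$. There is a deterministic algorithm that, with probability at least $1-\eta$ over the evidence, outputs a distribution within total variation distance $\eps$ of the marginal of $\mu_{[a]}$ on $V_0$. It solves one linear program with $(1/\eps\eta)^{O(kD^2\log q)}$ unknowns and conditions.
\end{theorem}

\begin{proof}
Take $L=\lceil\log(1/\eps\eta^2)\rceil$, find any feasible $\nu$ and output the distribution $f\mapsto\nu[f]$. By Lemma~\ref{lem:feasible}, with probability at least $1-\eta$ we can apply Lemma~\ref{lem:agree} with $\nu'=\nu^*$. The error is then at most $2^{-L}/\eta^2\le\eps$. There are $D^{O(L)}$ sets $T$ and each $V_T$ has $O(kD^2L)$ variables, which bounds the size.
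\end{proof}

\noindent The size of the program does not depend on the size of the network.

\section{Applications}

\subsection{The Probability of the Evidence}

\begin{theorem}\label{thm:count}
Suppose $1000\,pD^3\le1$. There is a randomized algorithm such that for all but an $\eta$ fraction of the evidence $y$, with probability at least $3/4$ it outputs $\Pr[y]$ within a factor of $1\pm\eps$. For fixed $D$ and $r$ it runs in time polynomial in the input size, $1/\eps$ and $1/\eta$. In the setting of Theorem~\ref{thm:lp}, with $k$ and $q$ also fixed, there is a deterministic algorithm with the same guarantee.
\end{theorem}

\begin{proof}
Let $\rho_a=Z_{[a]}/Z_{[a-1]}=\mu_{[a-1]}(\ell_a)$. Then $\Pr[y]$ is the product of $\rho_a$ over all observations $a$. By Lemma~\ref{lem:bracket}(4) we have $\E[1/\rho_a]\le2r$. So with probability at least $1-\eta/2$, every $\rho_a$ is at least $\eta/(4rm)$. It then suffices to estimate each $\rho_a$ within an additive $\xi=\eps\eta/(8rm^2)$.

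Apply Theorem~\ref{thm:sample} to the network formed by the first $a-1$ factors, with accuracy $\xi/2$ and exceptional probability $\eta/(2m)$. Average $\ell_a$ over $O(\xi^{-2}\log(2m))$ independent runs, counting a failure as zero. By Hoeffding's inequality all the estimates are accurate with probability at least $3/4$. For the deterministic algorithm, use Theorem~\ref{thm:lp} with $V_0=\vbl(a)$ and the same parameters.
\end{proof}

\subsection{Cause Networks and Weak Observations}

\begin{proof}[Proof of Corollary~\ref{cor:cause}]
Each gate takes one of its two values on only a single assignment of its inputs, and that assignment has probability at most $\beta^k$. Let $Q^0_a$ be the output distribution of the noise channel when the gate takes its other value. Then we have a network with no constraints, with $p=\beta^k$ and $D=2kd$. The hypothesis gives $1000\,pD^3\le8000/2^{13}<1$, so Theorem~\ref{thm:sample} applies.
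\end{proof}

\noindent In the same way, the deterministic algorithms apply when $k\log(1/\beta)\ge4\log(kd)+14$.

\begin{proof}[Proof of Corollary~\ref{cor:info}]
Let $Q^0_a$ be the marginal distribution of $y_a$. The mutual information $I_a$ is the average over $x$ of the Kullback--Leibler divergence of $Q_a(\cdot\mid x)$ from $Q^0_a$. By the inequalities of Pinsker and Jensen, the average total variation distance is at most $\sqrt{I_a/2}\le10^{-3}D^{-3}$. So Theorem~\ref{thm:sample} applies.
\end{proof}

\section{Conclusion}

A local lemma condition on a network suffices for inference on the evidence that it generates, even though the posterior itself satisfies no such condition. The main question we leave open is whether $pD^2\le c$ is enough. Our loss comes from the near problems, in which the evidence around the last mark of one step is used again in the next. If that mark could be charged in full, the first moment would converge under $pD^2\le c$. We have also not proved any hardness result for typical evidence in networks without constraints. Finally, the exponent in our running time depends on $D$, unlike those of the randomized algorithms in \cite{LWYZZ,JMP}, and it would be interesting to know for which channels this can be avoided.

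\end{document}
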